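\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\hat{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Jones's bound for the conductor of the Galois image of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adelic Galois image of a non-CM elliptic curve over a number field contains a principal congruence subgroup. N.~Jones proved that the least level of such a subgroup is at most twice the index of the image, times the product of the primes that ramify in the field or lie below a place of bad reduction. We give a short elementary proof of this bound. It compares the level with the length of one orbit of one matrix on the cosets of the image, and needs neither a classification of subgroups nor a computer.
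\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve without complex multiplication over a number field $K$. The action of $G_K := \Gal(\overline{K}/K)$ on the torsion points of $E$, written in a basis, is a continuous homomorphism
\[
\rho_{E,K} : G_K \longrightarrow \GL_2(\Zhat),
\]
and Serre \cite{serre} proved that its image is open. The image therefore has finite index, and contains
\[
\Gamma(m) := \ker\bigl( \GL_2(\Zhat) \to \GL_2(\Z/m\Z) \bigr)
\]
for some positive integer $m$.

\begin{definition}
The \textbf{conductor} $m_G$ of an open subgroup $G \subseteq \GL_2(\Zhat)$ is the least $m \geq 1$ with $\Gamma(m) \subseteq G$. We write $m_{E,K}$ for the conductor of $\rho_{E,K}(G_K)$.
\end{definition}

Write $\Delta_K$ for the discriminant of $K$, $\Delta_E$ for the minimal discriminant ideal of $E$, and $\rad(m)$ for the product of the primes dividing $m$. We give a new proof of the main theorem of \cite{jones}.

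\begin{theorem}[Jones] \label{main}
Every elliptic curve $E$ without complex multiplication over a number field $K$ satisfies
\[
m_{E,K} \leq 2 \cdot \bigl[ \GL_2(\Zhat) : \rho_{E,K}(G_K) \bigr] \cdot \rad\bigl( |\Delta_K N_{K/\Q}(\Delta_E)| \bigr).
\]
\end{theorem}

This theorem strengthens the earlier estimate of \cite{jones1}, and Jones observes that it is an equality for infinitely many curves over $\Q$. Mayle \cite{mayle} has proved an analogue for principally polarized abelian varieties with open Galois image.

The proof in \cite{jones} factors the index at a modified radical of the conductor and estimates the two factors separately. It uses the classification of the subgroups of $\GL_2(\F_\ell)$, lifting lemmas for $\SL_2(\Z_\ell)$, and a study of the entanglements between division fields by means of Goursat's lemma and composition factors. Each of the primes $2$, $3$ and $5$ has its own argument, supported by machine computation. The proof below uses none of these tools, and only the prime $2$ receives separate attention, in one paragraph.

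We divide the argument into a proposition about groups and a proposition about elliptic curves. View $\GL_2(\Z_\ell)$ as a \emph{subgroup} of $\GL_2(\Zhat) = \prod_p \GL_2(\Z_p)$, by taking all other components to be the identity, and put
\[
\Gamma_\ell(m) := \Gamma(m) \cap \GL_2(\Z_\ell).
\]
The two propositions are linked by the following condition on a subgroup $G$ and a prime $\ell$:
\begin{equation} \label{condition}
\det\bigl( G \cap \GL_2(\Z_\ell) \bigr) = \Z_\ell^\times
\quad \text{and} \quad
\det\bigl( G \cap \Gamma_\ell(\ell) \bigr) \supseteq 1 + 2\ell\Z_\ell.
\end{equation}

\begin{proposition} \label{groupprop}
Let $G \subseteq \GL_2(\Zhat)$ be open, and let $R$ be a positive integer such that \eqref{condition} holds at every prime $\ell \nmid R$. Then $\Gamma(2wR) \subseteq G$ for some positive integer $w \leq [\GL_2(\Zhat) : G]$.
\end{proposition}

\begin{proposition} \label{curveprop}
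The group $G = \rho_{E,K}(G_K)$ satisfies \eqref{condition} at every prime $\ell \nmid \Delta_K N_{K/\Q}(\Delta_E)$.
\end{proposition}

Taking $R = \rad(|\Delta_K N_{K/\Q}(\Delta_E)|)$, we get $m_{E,K} \leq 2wR$, which proves Theorem \ref{main}.

The integer $w$ comes from the orbit of a single matrix on $\GL_2(\Zhat)/G$. The component of this matrix at each prime $\ell$ is a pro-$\ell$ element, so the contributions of different primes are coprime and multiply, however the division fields may be entangled.

\begin{remark}
The model for Proposition \ref{groupprop} is the classical fact that the level of a congruence subgroup of the modular group is at most its index. There the level is the least common multiple of the cusp widths, by Fricke and Wohlfahrt \cite{wohlfahrt}, and is itself a cusp width, by Larcher \cite{larcher}; see also Mason and Schweizer \cite{ms}. Lemma \ref{indexlemma} is an easy profinite analogue of Larcher's theorem. Lemma \ref{sl2lemma} is a known local form of the Fricke--Wohlfahrt theorem (compare \cite[\S 1]{ms}, where the same three matrices appear), which we prove for completeness. Passing from $\SL_2$ to $\GL_2$ through the determinant is also a familiar step; see for instance \cite[\S 2]{vissuet}. The arithmetic facts behind Proposition \ref{curveprop} are those used in \cite[\S 4]{jones}, including the valuation argument at $2$. The contribution of this note is to combine these ideas so that the index never has to be factored.
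\end{remark}

\section{Notation and preliminaries}

The letters $\ell$ and $p$ are reserved for primes, and $I$ is the identity matrix. We count $1$ as a power of $\ell$. Note that $\Gamma(m) = \prod_\ell \Gamma_\ell(m)$, and that $\Gamma_\ell(m) = \GL_2(\Z_\ell)$ when $\ell \nmid m$.

A \emph{pro-$\ell$ element} is a matrix $g \in \GL_2(\Z_\ell)$ such that $g^{\ell^k} \to I$ as $k \to \infty$. By the binomial theorem and induction on $k$,
\begin{equation} \label{matrixpowers}
g \in \Gamma_\ell(\ell) \; \Longrightarrow \; g^{\ell^k} \in \Gamma_\ell(\ell^{k+1}) \qquad (k \geq 0).
\end{equation}
In particular, $\Gamma_\ell(\ell)$ consists of pro-$\ell$ elements.

The group $1 + 2\ell\Z_\ell$ is $1 + \ell\Z_\ell$ for odd $\ell$, and $1 + 4\Z_2$ for $\ell = 2$. For every integer $k \geq 1$, the $\ell$-adic logarithm is a topological isomorphism from $1 + 2\ell k\Z_\ell$ onto $2\ell k\Z_\ell$ \cite[Ch.~II, (5.5)]{neukirch}. Hence
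\begin{equation} \label{unitpowers}
\{ a^k : a \in 1 + 2\ell\Z_\ell \} = 1 + 2\ell k\Z_\ell \qquad (k \geq 1).
\end{equation}
It also follows that any $a \equiv 5 \pmod 8$ topologically generates $1 + 4\Z_2$, and that for odd $\ell$ the group $\Z_\ell^\times \simeq \F_\ell^\times \times (1 + \ell\Z_\ell)$ has a topological generator.

\section{Proof of Proposition \ref{groupprop}}

Fix an open subgroup $G \subseteq \GL_2(\Zhat)$, of index $n$. For $g \in \GL_2(\Zhat)$, let $o(g)$ be the number of distinct cosets $g^kG$ with $k \in \Z$. Then $o(g) \leq n$, and
\[
g^k \in G \; \Longleftrightarrow \; o(g) \mid k.
\]
If $g$ is a pro-$\ell$ element, then $g^{\ell^k}$ lies in the open set $G$ for large $k$, so $o(g)$ is a power of $\ell$. Define
\[
q_\ell := \max \{ o(g) : g \text{ is a pro-$\ell$ element} \}.
\]
This is a power of $\ell$, and
\begin{equation} \label{qpowers}
g^{q_\ell} \in G \quad \text{for every pro-$\ell$ element } g.
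\end{equation}

\begin{lemma} \label{indexlemma}
All but finitely many $q_\ell$ equal $1$, and $w := \prod_\ell q_\ell$ is at most $n$.
\end{lemma}

\begin{proof}
It suffices to show that $Q := \prod_{p \in S} q_p \leq n$ for every finite set $S$ of primes. For each $p \in S$ choose a pro-$p$ element $g_p$ with $o(g_p) = q_p$. These elements commute, since they lie in different factors of $\GL_2(\Zhat)$. Put $g := \prod_{p \in S} g_p$ and $k := o(g)$. For each $\ell \in S$ we have
\[
\prod_{p \in S} g_p^{\,kQ/q_\ell} = g^{kQ/q_\ell} \in G.
\]
The factors with $p \neq \ell$ lie in $G$, because $q_p$ divides $Q/q_\ell$. So the factor with $p = \ell$ lies in $G$ as well, which means that $q_\ell$ divides $kQ/q_\ell$. As $Q/q_\ell$ is prime to $\ell$, we get $q_\ell \mid k$. Therefore $Q \mid k$, and $Q \leq k \leq n$.
\end{proof}

We now apply \eqref{qpowers} twice, first to unipotent matrices and then to diagonal ones.

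\begin{lemma} \label{sl2lemma}
For every prime $\ell$, we have $\SL_2(\Z_\ell) \cap \Gamma_\ell(q_\ell) \subseteq G$.
\end{lemma}

\begin{proof}
Write $q = q_\ell$. If $X \in M_2(\Z_\ell)$ and $X^2 = 0$, then $(I+X)^k = I + kX$ for all $k \in \Z$. So $I + X$ is a pro-$\ell$ element, and $I + qX \in G$ by \eqref{qpowers}. In particular, for every $x \in q\Z_\ell$ the group $G$ contains
\[
A(x) := \begin{pmatrix} 1 & 0 \\ x & 1 \end{pmatrix}, \qquad
B(x) := \begin{pmatrix} 1+x & x \\ -x & 1-x \end{pmatrix}, \qquad
C(x) := \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}.
\]
Let $s = \left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right) \in \SL_2(\Z_\ell) \cap \Gamma_\ell(q)$. We may assume that $a$ is a unit: otherwise $q = 1$ and $c$ is a unit, and we replace $s$ by $C(1)s$. Then
\[
s = A\Bigl( \frac{c+a-1}{a} \Bigr) \, B(a-1) \, C\Bigl( \frac{b-a+1}{a} \Bigr).
\]
Indeed, the two sides have the same first row and the same first column, and the remaining entry is forced by the determinant. Since $a-1$, $b$ and $c$ lie in $q\Z_\ell$, all three factors lie in $G$.
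\end{proof}

\begin{lemma} \label{gl2lemma}
For every prime $\ell$, we have $\Gamma_\ell(2\ell q_\ell) \subseteq G$. If \eqref{condition} holds at $\ell$, then $\Gamma_\ell(2q_\ell) \subseteq G$.
\end{lemma}

\begin{proof}
Write $q = q_\ell$ and $D := \det(G \cap \Gamma_\ell(q))$. By Lemma \ref{sl2lemma}, $G$ contains the kernel of the determinant on $\Gamma_\ell(q)$, and so it contains every $g \in \Gamma_\ell(q)$ with $\det g \in D$.

For $a \in 1 + 2\ell\Z_\ell$, the matrix $\diag(a,1)$ is a pro-$\ell$ element, and its $q$-th power lies in $G \cap \Gamma_\ell(q)$ by \eqref{qpowers} and \eqref{matrixpowers}. Thus $D \supseteq 1 + 2\ell q\Z_\ell$ by \eqref{unitpowers}, and $\Gamma_\ell(2\ell q) \subseteq G$.

Now assume \eqref{condition}. If $q = 1$, then $D = \Z_\ell^\times$, so $G$ contains all of $\GL_2(\Z_\ell)$. If $q > 1$, then \eqref{matrixpowers} gives $u^{q/\ell} \in G \cap \Gamma_\ell(q)$ for every $u \in G \cap \Gamma_\ell(\ell)$. So $D$ contains $a^{q/\ell}$ for every $a \in 1 + 2\ell\Z_\ell$. Thus $D \supseteq 1 + 2q\Z_\ell$ by \eqref{unitpowers}, and $\Gamma_\ell(2q) \subseteq G$.
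\end{proof}

Let $R$ be as in Proposition \ref{groupprop}, and let $w \leq n$ be as in Lemma \ref{indexlemma}. The integer $2wR$ is divisible by $2q_\ell$ for every $\ell$, and by $2\ell q_\ell$ when $\ell \mid R$. Lemma \ref{gl2lemma} therefore gives $\Gamma_\ell(2wR) \subseteq G$ for every $\ell$. These groups generate a dense subgroup of $\Gamma(2wR)$, and $G$ is closed, so $\Gamma(2wR) \subseteq G$. \qed

\section{Proof of Proposition \ref{curveprop}}

Let $\rho_p : G_K \to \GL_2(\Z_p)$ be the component of $\rho_{E,K}$ at $p$. We use two standard facts.
\begin{enumerate}
\item[(a)] If $E$ has good reduction at a prime $\lambda$ of $K$ above $\ell$, then $\rho_p$ is unramified at $\lambda$ for every $p \neq \ell$ \cite[Ch.~VII, Proposition 4.1]{silverman}.
\item[(b)] By the Weil pairing, $\det \rho_\ell$ is the $\ell$-adic cyclotomic character \cite[Ch.~III, \S 8]{silverman}.
\end{enumerate}

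Suppose that $\ell \nmid \Delta_K N_{K/\Q}(\Delta_E)$, and choose a prime $\lambda$ of $K$ above $\ell$. Then $E$ has good reduction at $\lambda$, and $\ell$ is a uniformizer of the maximal unramified extension $L$ of $K_\lambda$. An embedding $\overline{K} \subseteq \overline{L}$ identifies $J := \Gal(\overline{L}/L)$ with an inertia subgroup of $G_K$. By (a), the components of $\rho_{E,K}$ away from $\ell$ are trivial on $J$, so
\[
\rho_\ell(J) \subseteq G \cap \GL_2(\Z_\ell).
\]
For each $k \geq 1$, the shifted cyclotomic polynomial $\Phi_{\ell^k}(x+1)$ is Eisenstein over $L$, hence irreducible. By (b) and compactness, $\det \rho_\ell(J) = \Z_\ell^\times$. This is the first half of \eqref{condition}.

Since $\det(G \cap \Gamma_\ell(\ell))$ is closed, the second half will follow once we find $u \in \rho_\ell(J)$ such that $u \equiv I \pmod \ell$ and $\det u$ topologically generates $1 + 2\ell\Z_\ell$.

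\medskip
\noindent \emph{Case: $\ell$ odd.} Choose $g \in \rho_\ell(J)$ whose determinant topologically generates $\Z_\ell^\times$. A repeated eigenvalue of $g \bmod \ell$ would be half the trace, so it would lie in $\F_\ell$, and $\det g$ would be a square modulo $\ell$. As this is not so, $g \bmod \ell$ is diagonalizable over $\F_{\ell^2}$. Hence $u := g^{\ell^2-1} \equiv I \pmod \ell$. The exponent is divisible by $\ell - 1$ and prime to $\ell$, so $\det u$ topologically generates $1 + \ell\Z_\ell$.

\medskip
\noindent \emph{Case: $\ell = 2$.} Choose a Weierstrass equation for $E$ over $K_\lambda$ whose discriminant $\Delta$ is a unit. By Kummer theory, an element of $L^\times$ that becomes a square in $L(\sqrt{-1}, \sqrt{\Delta})$ is a square in $L^\times$ times $\pm 1$ or $\pm\Delta$, and so has even valuation. Since $2$ has valuation $1$, there is a $\sigma \in J$ that fixes $\sqrt{-1}$ and $\sqrt{\Delta}$ and negates $\sqrt{2}$. It sends the primitive eighth root of unity $\zeta = (1 + \sqrt{-1})/\sqrt{2}$ to $-\zeta = \zeta^5$, so $\det \rho_2(\sigma) \equiv 5 \pmod 8$ by (b). If $e_1, e_2, e_3$ are the $x$-coordinates of the points of order $2$ on $E$, then
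\[
\sqrt{\Delta} = \pm 4 (e_1 - e_2)(e_1 - e_3)(e_2 - e_3).
\]
So $\sigma$ induces an even permutation of these three points, and $\sigma^3$ fixes them. Hence $u := \rho_2(\sigma)^3$ satisfies $u \equiv I \pmod 2$ and $\det u \equiv 5 \pmod 8$, and $\det u$ topologically generates $1 + 4\Z_2$. \qed

\begin{remark}
At $\ell = 2$, the second half of \eqref{condition} cannot be dropped from Proposition \ref{groupprop}. Let $\varepsilon$ be the sign character of $\GL_2(\F_2) \simeq S_3$, and let $\chi$ be the character of $(\Z/8\Z)^\times$ with kernel $\{\pm 1\}$. The subgroup of $\GL_2(\Zhat)$ defined by $\varepsilon(g \bmod 2) = \chi(\det g \bmod 8)$, which also occurs in \cite[\S 4]{jones}, satisfies the first half of \eqref{condition} at every prime. It has index $2$ and conductor $8$.
\end{remark}

\end{document}
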